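\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem*{definition}{Definition}
\newtheorem*{sixexp}{Six Exponentials Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title[Eigenvalues and $p$-adic squares]{On eigenvalues in $SL_2(\C)$,
$p$-adic squares and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winkelmann proved that a Zariski-dense subgroup of $SL_2(\C)$ has
infinitely many pairwise multiplicatively independent eigenvalues.
We give a short proof from first principles, which yields joint
independence as well. It rests on the observation that no non-zero
translation maps the set of squares of elements of an ideal of $\Z_p$
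into itself.

We also recover his results on elliptic curves in $SL_2(\C)/\Gamma$
and on geodesic lengths, without assuming Schanuel's conjecture.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset SL_2(\C)$ be a discrete subgroup. An element of
$\Gamma$ with an eigenvalue $\lambda$ off the unit circle gives rise to
an elliptic curve in $X=SL_2(\C)/\Gamma$, isogenous to
$\C^*/\langle\lambda\rangle$. Passing to a power of $\lambda$ does not
change the isogeny class. To find many isogeny classes one therefore
needs many multiplicatively independent eigenvalues.

These are provided by the main theorem of Winkelmann's paper
(\cite{W}, Thm.~1): every Zariski-dense subgroup, discrete or not, has
infinitely many pairwise independent eigenvalues. His results on
elliptic curves and closed geodesics rest on this theorem and its
method. Our aim is a simpler proof (thm.~\ref{main}).

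The argument in \cite{W} passes to a finitely generated torsion-free
dense subgroup, bounds the extraction of roots in finitely generated
fields by means of valuations and Dirichlet's unit theorem, and then
compares asymptotic expansions of traces $\Tr(\gamma^n\delta)$.

The closest earlier work is that of Prasad and Rapinchuk on generic
elements (\cite{PR1}, see also \cite{PR2}), which gives jointly
independent elements in dense subgroups of general semisimple groups.
They embed the field of definition into $\Q_p$, show by $p$-adic Lie
theory that the closure of the subgroup is open, and intersect it with
the open set of regular elements in the conjugates of a suitable torus.
Bernik \cite{B} showed, also $p$-adically, that a matrix group is
virtually solvable if its entries and eigenvalues lie in one finitely
generated field of characteristic zero. Corvaja \cite{Co} deduced this
from results on exponential diophantine equations.

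We too produce an eigenvalue outside a given finitely generated field
(prop.~\ref{key}). This statement is thus known, and the plan of proving
it inside $\Q_p$ and concluding by Galois conjugation is that of Prasad
and Rapinchuk. The elements $\gamma^n\delta$ are those of \cite{W}.
Our contribution is the step in between. The discriminant of
$\gamma^n\delta$ has the form $y_n^2+\varepsilon$ with a constant
$\varepsilon\ne0$, and by counting residues the $y_n$ are dense in an
ideal of $\Z_p$. If all these discriminants were squares, then
$\varepsilon,2\varepsilon,3\varepsilon,\ldots$ would be squares, one
after the other. But $\varepsilon$ and $p\varepsilon$ are not both
squares.

As a result we need no Lie theory, approximation theorem, unit theorem
or heights, and no structure theorem on linear groups. Besides basic
algebra, the proof of thm.~\ref{main} uses only Hensel's lemma. The
three preparatory lemmas are standard, and we prove them in full.

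The remaining sections contain the applications. Winkelmann obtained
infinitely many isogeny classes in $X$ when $\Gamma\cap SL_2(\R)$ is
Zariski-dense and, under Schanuel's conjecture, when $\Gamma$ is
cocompact. We prove both statements, using the classical six
exponentials theorem in place of the conjecture (thm.~\ref{curves}).
(A 2026 result of OpenAI on Schanuel's conjecture is reported in
\cite{MW}. We have not examined it and do not use it.) Finally we treat
the lengths of closed geodesics (thm.~\ref{lengths}).

\section{Independence of eigenvalues}

\subsection{Statement of theorem~\ref{main}}

\begin{definition}
A sequence $\lambda_1,\lambda_2,\ldots$ in $\C^*$ is
{\em multiplicatively independent} if a relation
$\lambda_1^{m_1}\cdots\lambda_r^{m_r}=1$ with $m_j\in\Z$ holds only when
all $m_j$ vanish.
\end{definition}

Any two terms of such a sequence are independent in the sense of
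\cite{W}. Hence the following contains \cite{W}, Thm.~1.

\begin{theorem}\label{main}
For every Zariski-dense subgroup $\Gamma\subset SL_2(\C)$ there is an
infinite multiplicatively independent sequence of eigenvalues of
elements of $\Gamma$.
\end{theorem}

\subsection{A first eigenvalue}

For $h\in SL_2(\C)$ let $z(h)$ be the product of its two off-diagonal
entries. A Zariski-dense subgroup contains an element $h$ with
$z(h)\ne0,-1$. For $\gamma=\diag(\mu,\mu^{-1})$ and
$B=-(\mu-\mu^{-1})^2$, multiplying out gives
\begin{equation}\label{conj}
z(h\gamma h^{-1})=Bz(h)(1+z(h)),\qquad
\Tr(h\gamma h^{-1}\gamma^{-1})=2+Bz(h).
\end{equation}

The next lemma is an easy consequence of the Jordan--Schur theorem.
Here is a direct proof, using the iteration familiar from
J{\o}rgensen's inequality \cite{J}.

\begin{lemma}\label{first}
A Zariski-dense subgroup $\Gamma\subset SL_2(\C)$ contains an element
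whose eigenvalues are not roots of unity.
\end{lemma}

\begin{proof}
Suppose not. By density there are infinitely many traces, so some
eigenvalue has order $N>12$. After taking a power and conjugating
$\Gamma$, we have $\gamma=\diag(\mu,\mu^{-1})\in\Gamma$ with
$\mu=e^{2\pi i/N}$, and then $0<B<1$. All traces are algebraic numbers
in $[-2,2]$. By \eqref{conj}, the values of $z$ on $\Gamma$ are
therefore algebraic, real and $\le0$.

Take $h_0\in\Gamma$ with $z(h_0)\neq0,-1$, and put
$h_{j+1}=h_j\gamma h_j^{-1}$ and $z_j=z(h_j)$. Then
$z_{j+1}=Bz_j(1+z_j)$. From $z_1\le0$ we get $z_0>-1$, and hence
$-1<z_0<z_1<\cdots<0$. So the traces $2+Bz_j$ are distinct elements of
the number field $\Q(B,z_0)$. The corresponding eigenvalues are
infinitely many roots of unity of bounded degree, which is impossible.
\end{proof}

\subsection{Two facts on $p$-adic numbers}

The first is a weak form of the embedding lemma of Lech \cite{Le} and
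Cassels \cite{Ca}, with the usual proof.

\begin{lemma}\label{embed}
Let $K$ be a finitely generated extension of $\Q$ and $S\subset K$ a
finite set. Then for some odd prime $p$ there is a field embedding
$K\to\Q_p$ which maps $S$ into $\Z_p$.
\end{lemma}

\begin{proof}
Write $K=\Q(t,\theta)$, where $t=(t_1,\ldots,t_r)$ is a transcendence
basis, possibly empty. After rescaling $\theta$, its monic minimal
polynomial $f(t,T)$ has coefficients in $\Z[t]$. Choose a non-zero
multiple $D\in\Z[t]$ of the discriminant of $f$ with
$DS\subset\Z[t,\theta]$, and a point $u\in\Z^r$ with $D(u)\ne0$.

The polynomial $F=f(u,T)$ has roots modulo infinitely many primes.
(This is clear if $F(0)=0$. Otherwise take a prime factor of
$F(m!F(0))/F(0)\equiv1\pmod{m!}$ for large $m$.) Fix such a prime
$p\nmid 2D(u)$. The roots of $F$ modulo $p$ are then simple.

Since $p\Z_p$ is uncountable, there is a point $t'\in\Z_p^r$ with
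$t'\equiv u\pmod p$ whose coordinates are algebraically independent over
$\Q$. By Hensel's lemma $f(t',T)$ has a root $\theta'\in\Z_p$. The
embedding $(t,\theta)\mapsto(t',\theta')$ maps $S$ into $\Z_p$, because
$D(t')$ is a unit.
\end{proof}

Let $v$ be the $p$-adic valuation. For a matrix, $v$ denotes the least
valuation of an entry.

\begin{lemma}\label{binom}
Let $p$ be odd and let $g\ne1$ be a square matrix over $\Z_p$ with
$g\equiv1\pmod p$. Then $v(g^n-1)=v(g-1)+v(n)$ for all $n\ge1$.
In particular, $g$ has infinite order.
\end{lemma}

\begin{proof}
By induction we may assume that $n$ is prime. Write $g=1+x$ and
$s=v(x)\ge1$. In the binomial expansion of $g^n-1$ the term $nx$ has
valuation $s+v(n)$. The other terms have larger valuation: at least
$2s$ if $n\ne p$, and at least $2s+1$ if $n=p\ge3$.
\end{proof}

\subsection{The key proposition}

\begin{proposition}\label{key}
Let $\Gamma\subset SL_2(\C)$ be a Zariski-dense subgroup. There is a
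finitely generated field $k\subset\C$ with the following property.

For every finitely generated field $K$ with $k\subset K\subset\C$, some
element of $\Gamma$ has an eigenvalue $\lambda$ which is not a root of
unity and satisfies $\lambda+\lambda^{-1}\in K$, $\lambda\notin K$.
\end{proposition}

\begin{proof}
By lemma~\ref{first} we may assume, after conjugation, that $\Gamma$
contains $\gamma=\diag(\mu,\mu^{-1})$, where $\mu$ is not a root of
unity. Choose $h\in\Gamma$ with $z(h)\ne0,-1$, and let $k$ be generated
by the entries of $\gamma$ and $h$.

Given $K$, embed it into $\Q_p$, with $p$ odd, so that
$\gamma,h\in SL_2(\Z_p)$ (lemma~\ref{embed}). Replacing $\gamma$ by
$\gamma^{p-1}$, we may assume that the non-zero ideal $J=(\mu-1)\Z_p$
lies in $p\Z_p$. Both $\gamma$ and
\[
\delta=h\gamma h^{-1}=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
are congruent to $1$ modulo $J$. Thus
\[
y_n=a\mu^n-d\mu^{-n}\in J,\qquad \varepsilon=4bc\in J^2,
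\]
and $\varepsilon\ne0$ by \eqref{conj}. Since $ad-bc=1$, the
characteristic polynomial of $\gamma^n\delta$ has discriminant
\[
(a\mu^n+d\mu^{-n})^2-4=y_n^2+\varepsilon .
\]

{\em The $y_n$ are dense in $J$.} Indeed,
\[
y_n-y_m=(\mu^n-\mu^m)(a+d\mu^{-n-m}),
\]
and the last factor is a unit, being $\equiv2\pmod p$.
Lemma~\ref{binom} gives $v(y_n-y_m)=v(\mu-1)+v(n-m)$ for $n>m$. So for
every $r$ the numbers $y_1,\ldots,y_{p^r}$ are distinct modulo $p^rJ$,
and they fill all $p^r$ classes of $J/p^rJ$.

{\em Some $y_n^2+\varepsilon$ is not a square in $\Q_p$.} Otherwise
these numbers, which lie in $J^2$, all belong to the compact set
\[
Q=\{y^2:y\in J\}.
\]
By density $Q+\varepsilon\subset Q$. Since $0\in Q$, it follows that $Q$
contains $\varepsilon,2\varepsilon,\ldots,p\varepsilon$. This is absurd,
because one of $\varepsilon$ and $p\varepsilon$ has odd valuation.

For such an $n$, the element $g=\gamma^n\delta\in\Gamma$ has trace in
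$K$ and two distinct eigenvalues outside $K$. As $g\ne1$ and
$g\equiv1\pmod p$, it has infinite order by lemma~\ref{binom}. Since $g$
is diagonalizable over $\C$, its eigenvalues are not roots of unity.
\end{proof}

\subsection{Proof of theorem~\ref{main}}

\begin{proof}
Suppose that independent eigenvalues $\lambda_1,\ldots,\lambda_r$ have
been found, with $r\ge0$. Let $\lambda$ be given by prop.~\ref{key} for
$K=k(\lambda_1,\ldots,\lambda_r)$. The non-trivial automorphism of the
quadratic extension $K(\lambda)/K$ sends $\lambda$ to $\lambda^{-1}$.
Hence $\lambda^m\in K$ implies $\lambda^m=\lambda^{-m}$, and so $m=0$.
Therefore $\lambda_1,\ldots,\lambda_r,\lambda$ are independent, and we
put $\lambda_{r+1}=\lambda$.
\end{proof}

\subsection{Absolute values}

From here on we are concerned only with applications. If $\Gamma$ is
discrete and an eigenvalue $\lambda$ of $g\in\Gamma$ is not a root of
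unity, then $|\lambda|\ne1$. Otherwise $\langle g\rangle$ would be
infinite and relatively compact.

\begin{proposition}\label{abs}
Let $\Gamma\subset SL_2(\C)$ be discrete and Zariski-dense. Then there
are eigenvalues $\lambda_1,\lambda_2,\ldots$ of elements of $\Gamma$ such
that the sequence $|\lambda_1|,|\lambda_2|,\ldots$ is multiplicatively
independent.
\end{proposition}

\begin{proof}
Given $\lambda_1,\ldots,\lambda_r$, apply prop.~\ref{key} to a finitely
generated field $K\supset k(|\lambda_1|,\ldots,|\lambda_r|)$ which is
stable under complex conjugation. In the Galois group of
$K(\lambda,\bar\lambda)/K$ the stabilizers of $\lambda$ and of
$\bar\lambda$ are proper subgroups. No group is the union of two proper
subgroups. Hence some automorphism inverts both numbers, and thus also
$|\lambda|^2$. Since $|\lambda|\neq1$, we have $|\lambda|^m\in K$ only
for $m=0$. Put $\lambda_{r+1}=\lambda$.
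\end{proof}

Discreteness is also used in the proof of the corresponding proposition
of \cite{W}. The group $SU(2)$ shows that it cannot simply be omitted.

\section{Isogenies between elliptic curves}

For $\lambda=e^{2\pi i\tau}$ with $|\lambda|\ne1$ put
$E_\lambda=\C^*/\langle\lambda\rangle\simeq\C/(\Z+\Z\tau)$. If two such
curves are isogenous, their parameters $\tau$ are related by a
fractional linear transformation from $GL_2(\Q)$. We use the following
theorem of Lang and Ramachandra (see \cite{La}, Ch.~II).

\begin{sixexp}
Let $x_1,x_2\in\C$ be linearly independent over $\Q$, and likewise
$w_1,w_2,w_3\in\C$. Then at least one of the six numbers $e^{x_jw_l}$ is
transcendental.
\end{sixexp}

The real case of the next lemma is Winkelmann's argument. We claim no
priority for the algebraic case. For the connection between such
questions, Bertrand's conjectures and the four exponentials problem, see
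Diaz \cite{D}.

\begin{lemma}\label{three}
Let $\lambda_1,\lambda_2,\lambda_3$ be multiplicatively independent, with
$|\lambda_j|\ne1$. Assume that they are all real or all algebraic. Then
the three curves $E_{\lambda_j}$ do not lie in one isogeny class.
\end{lemma}

\begin{proof}
Suppose they do, and write $\lambda_j=e^{2\pi i\tau_j}$ and
$\tau=\tau_1$. The numbers $1,\tau_1,\tau_2,\tau_3$ are linearly
independent over $\Q$, and
\begin{equation}\label{moeb}
(c_j\tau+d_j)\tau_j=a_j\tau+b_j\qquad(j=2,3)
\end{equation}
with rational coefficients satisfying $a_jd_j-b_jc_j\ne0$.

In the real case we may replace the $\lambda_j$ by their squares and
take $\tau_j\in i\R$. The imaginary part of \eqref{moeb} gives
$d_j\tau_j=a_j\tau$, so $a_j=d_j=0$. Then $\tau\tau_j=b_j/c_j\in\Q^*$.
Hence $\tau_2/\tau_3\in\Q$, a contradiction.

In the algebraic case let $V$ be the $\Q$-span of
$1,\tau_1,\tau_2,\tau_3$. Then $e^{2\pi ix}$ is algebraic for all
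$x\in V$. Put $q=(c_2\tau+d_2)(c_3\tau+d_3)\ne0$. By \eqref{moeb}, $V$
lies in the span of
\[
1/q,\quad\tau/q,\quad\tau^2/q,\quad\tau^3/q .
\]
Since $\dim V=4$, these four numbers form a basis of $V$. This
contradicts the six exponentials theorem for $(x_1,x_2)=(1,\tau)$ and
$w_l=2\pi i\,\tau^{l-1}/q$.
\end{proof}

\section{Isogeny classes in $SL_2(\C)/\Gamma$}

We need two classical facts. A discrete cocompact subgroup of $SL_2(\R)$
or $SL_2(\C)$ is Zariski-dense in $SL_2(\C)$ (Borel's density theorem,
\cite{R}, Ch.~V). The traces of a discrete cocompact subgroup of
$SL_2(\C)$ are algebraic (\cite{MR}, Thm.~3.1.2).

\begin{theorem}\label{curves}
Let $\Gamma\subset SL_2(\C)$ be a discrete subgroup such that
\begin{enumerate}
\item $\Gamma\cap SL_2(\R)$ is Zariski-dense, or
\item $\Gamma$ is cocompact.
\end{enumerate}
Then $X=SL_2(\C)/\Gamma$ contains infinitely many pairwise non-isogenous
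elliptic curves.
\end{theorem}

\begin{proof}
Apply thm.~\ref{main} to $\Gamma\cap SL_2(\R)$ in case (1) and to
$\Gamma$ in case (2). We obtain elements $g_j\in\Gamma$ with independent
eigenvalues $\lambda_j$, and $|\lambda_j|\ne1$ by discreteness. In case
(1) the $\lambda_j$ are real, because $\lambda_j+\lambda_j^{-1}\in\R$.
In case (2) they are algebraic.

The centralizer $C_j$ of $g_j$ in $SL_2(\C)$ is isomorphic to $\C^*$, and
$C_j/\langle g_j\rangle\simeq E_{\lambda_j}$ is compact. Hence
$\langle g_j\rangle$ has finite index in the discrete group
$C_j\cap\Gamma$, and the orbit $C_j/(C_j\cap\Gamma)\subset X$ is an
elliptic curve isogenous to $E_{\lambda_j}$. By lemma~\ref{three}, each
isogeny class occurs for at most two indices $j$.
\end{proof}

\section{Lengths of closed geodesics}

\begin{theorem}\label{lengths}
A closed real hyperbolic manifold $M$ of dimension two or three carries
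infinitely many closed geodesics whose lengths are linearly independent
over $\Q$.
\end{theorem}

\begin{proof}
Passing to a double cover, we may assume that $M$ is orientable. Its
fundamental group then lies in $PSL_2(\R)$ or $PSL_2(\C)$, and the
preimage $\Gamma$ in $SL_2(\C)$ is discrete and Zariski-dense. An element
of $\Gamma$ with an eigenvalue $\lambda$, $|\lambda|\ne1$, determines a
closed geodesic of length $2\bigl|\log|\lambda|\bigr|$. Now apply
prop.~\ref{abs}.
\end{proof}

\end{document}
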